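\documentclass[11pt]{article}
\usepackage{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ed}{\mathsf{ed}}
\newcommand{\ham}{\mathsf{Ham}}
\newcommand{\lcs}{\mathsf{LCS}}
\newcommand{\HSC}{\textsf{HSC}}
\newcommand{\QOV}{\ensuremath{\exists\forall\exists\exists\mathsf{OV}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\title{On Hardness of 1-Center via Constant-Size Gadgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The discrete 1-center of $N$ points in a metric space is an input point whose farthest input point is as close as possible. We give short, deterministic and self-contained proofs of the lower bounds of Abboud, Bateni, Cohen-Addad, Karthik and Seddighin for this problem. They fall into two regimes of the dimension, or string length, $d$.
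\begin{itemize}
\item \textbf{Small $d$.} Their main theorem says that the Hitting Set Conjecture excludes subquadratic algorithms in the $\ell_p$, Ulam and edit metrics. We prove it with $d=O(\log N)$ in all three. For binary edit distance, earlier proofs embed the Hamming cube using random separators or synchronization strings. We use one greedy subsequence test, with blocks of two and four letters.
\item \textbf{Large $d$.} Their quartic bound for the edit metric with $d=N$ invokes the quadratic hardness of binary edit distance as a black box. We prove that ingredient as well, by counting zeros.
\end{itemize}
\end{abstract}

\section{Introduction}

A natural way to summarize a collection of vectors, rankings or sequences is to pick a member that is close to all the others. In the \emph{discrete 1-center} problem we receive a set $P$ of $N$ points and must find one whose largest distance to a point of $P$ is minimum. Evaluating all $N^2$ distances solves the problem. Abboud, Bateni, Cohen-Addad, Karthik and Seddighin~\cite{ABCKS} showed that, under fine-grained hypotheses, this is essentially optimal in the $\ell_p$, Ulam and edit metrics.

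The difficult case is the edit metric on binary strings, where one has to exclude every unintended alignment. Earlier proofs solve the problem in the Hamming cube and then embed the cube isometrically. This calls for aperiodic separators that let each block recognize its own position. A reduction, however, only needs to compare distances with one threshold. This suggests a question:
\begin{center}
\emph{Can these lower bounds be proved by replacing each input bit\\ with a fixed short word, the same at every position?}
\end{center}

\subsection{Our Results}

They can. We first prove the main theorem of~\cite{ABCKS} (Theorem~1.1 there), which rests on the Hitting Set Conjecture (\HSC).

\begin{theorem}[see Theorem~\ref{thm:lp} and Corollaries~\ref{cor:ulam} and~\ref{cor:edit}]\label{thm:main}
Assume \HSC. For every $\eps>0$ there is a constant $c$ such that, for $d=\lceil c\log N\rceil$ and for all larger $d$, discrete 1-center on $N$ points has no $O(N^{2-\eps})$-time algorithm in any of the following spaces:
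\begin{itemize}
\item $\{0,1\}^d$ with the $\ell_p$-metric, for any $p\in\mathbb{R}_{\ge1}\cup\{0\}$;
\item the permutations of $[d]$ with the Ulam metric;
\item $\{0,1\}^d$ with the edit metric.
\end{itemize}
\end{theorem}

For the edit metric, \cite{ABCKS} has $d=c\log N\log\log N$, and the length $c\log N$ is due to~\cite{BDG}. Our proof gets the shorter length from the following observation. For bit vectors $s$ and $t$,
\[
1s_1\;1s_2\cdots 1s_m\;1\quad\text{is a subsequence of}\quad t_1110\;\,t_2110\cdots t_m110
\]
exactly when $s_i=t_i=1$ for some $i$. Being a subsequence means that the edit distance equals the difference of the lengths, and it can be tested greedily. A fixed suffix then makes the lengths equal.

We also prove the second lower bound of~\cite{ABCKS} (Theorem~1.2 there) from scratch. We state it as an unconditional reduction from the problem \QOV{} defined in Section~\ref{sec:prelim}.

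\begin{theorem}[see Section~\ref{sec:quartic}]\label{thm:quartic}
Let $0<\eps<1$. If discrete 1-center on $N$ binary strings of length $N$ in the edit metric can be solved in time $O(N^{4-\eps})$, then \QOV{} on lists of $n$ subsets of $[m]$ can be solved in time $O((nm)^{4-\eps})$. In particular, Quantified SETH excludes such an algorithm.
\end{theorem}

The two proofs use only the three elementary facts about edit distance listed in Section~\ref{sec:prelim}. We do not revisit the approximation algorithm or the listing lower bounds of~\cite{ABCKS}.

\subsection{Related Work}

\paragraph{Lower bounds for 1-center.}
From~\cite{ABCKS} we keep the division into facilities and clients, the three Hamming coordinates per element, the idea of encoding a bit by a local reversal in a permutation, and the passage from four lists of sets to two. That paper forces the center to be a facility by adding a special point and further coordinates. In Theorem~\ref{thm:main} the empty set does this job, in all metrics at once. Fischer, Goldenberg, Habib and Karthik~\cite{FGHK} treat the Ulam metric for long permutations.

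\paragraph{Metrics on strings.}
The edit reduction of~\cite{ABCKS} follows each bit with a random separator of logarithmic length and appeals to a bound on the edit distance of random strings. Rubinstein~\cite{R18} had used random blocks in a similar way. Bhattacharya et al.~\cite{BDG} obtain isometric embeddings of constant rate from synchronization strings, which are built with the Lov\'asz Local Lemma. Our maps are not embeddings and do not replace those results in their other applications. DiCicco and Reichman~\cite{DR} give constant-size blocks for which the subsequence relation expresses \emph{disjointness}. The 1-center problem needs the complementary predicate.

Backurs and Indyk~\cite{BI15} proved the quadratic hardness of edit distance, and Bringmann and K\"unnemann~\cite{BK15} extended it to binary strings using three nested levels of alignment gadgets. We borrow several ideas from these papers: long runs as guards, charging all non-orthogonal pairs equally, and sliding one list along two copies of the other between runs of zeros. The blocks in Lemma~\ref{lem:ov} and their analysis by counting zeros are, to our knowledge, new.

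\paragraph{The hypotheses.}
\HSC{} is due to Abboud, Vassilevska Williams and Wang~\cite{AWW16}, and Quantified SETH to Bringmann and Chaudhury~\cite{BC19}. The recent subexponential algorithms for $k$-SAT (see~\cite{MIT}) refute SETH, and with it Quantified SETH. We know of no refutation of \HSC. Our reductions are unconditional and work for every universe size, so they apply equally to versions of the hypotheses with larger universes or unbounded clause width.

\subsection{Organization of the Paper}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:quadratic} proves Theorem~\ref{thm:main}, and Section~\ref{sec:quartic} proves Theorem~\ref{thm:quartic}.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Discrete 1-center]
Let $P$ be a finite set in a metric space with distance $\Delta$. The \emph{eccentricity} of $x\in P$ is $\max_{y\in P}\Delta(x,y)$. The task is to output a point of $P$ of least eccentricity.
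\end{definition}

An \emph{alignment} of strings $x$ and $y$ writes $x$ above $y$, with gaps allowed in either row and no column consisting of two gaps. A column with two equal letters is a \emph{match} and costs $0$. Every other column costs $1$. The edit distance $\ed(x,y)$ is the least cost of an alignment. We write $\ham$ for Hamming distance and $\lcs$ for the length of a longest common subsequence. The following facts are standard.
\begin{itemize}
\item[(E1)] If $|x|\le|y|$, then $\ed(x,y)\ge|y|-|x|$, with equality iff $x$ is a subsequence of $y$.
\item[(E2)] $\ed(xz,yz)=\ed(x,y)$.
\item[(E3)] If $|x|=|y|=d$, then $d-\lcs(x,y)\le\ed(x,y)\le\ham(x,y)$.
\end{itemize}
As in~\cite{ABCKS}, the Ulam distance is the edit distance between permutations. Our proof also covers the other common definition, $d-\lcs$. For sets $S,T\subseteq[m]$, the characteristic vectors are $s,t\in\{0,1\}^m$, and $\bar s$ is the bitwise complement of $s$.

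\begin{definition}[\HSC]
In the Hitting Set problem we receive families $\cA,\cB$, each of $n$ distinct\footnote{Repeated sets can be made distinct by tagging them with subsets of $\lceil\log n\rceil$ fresh elements, using different elements for the two families.} subsets of $[m]$, and ask whether some $S\in\cA$ meets every $T\in\cB$. \HSC{} asserts that for each $\eps>0$ there is $c_0$ such that this cannot be decided in time $O(n^{2-\eps})$ when $m=\lceil c_0\log n\rceil$.
\end{definition}

\begin{definition}[\QOV]
Given lists $\cA,\cB,\cC,\cD$, each of $n$ subsets of $[m]$, decide whether
\[
\exists A\in\cA\ \ \forall B\in\cB\ \ \exists C\in\cC\ \ \exists D\in\cD:\quad A\cap B\cap C\cap D=\emptyset .
\]
\end{definition}

We need one case of Quantified SETH, concerning CNF formulas whose $\nu$ variables form four equal blocks quantified $\exists\forall\exists\exists$. It asserts that for every $\delta>0$ there is a clause width for which such formulas cannot be evaluated in time $O(2^{(1-\delta)\nu})$.

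\section{Exact Lower Bounds for 1-center}

Each of our instances is the union of a set $F$ of \emph{facilities} and a nonempty set $G$ of \emph{clients}, and comes with a threshold $\tau$. A \emph{decoy} is a facility at distance more than $\tau$ from every client.

\begin{observation}\label{obs:decoy}
Suppose that $F$ has diameter at most $\tau$ and contains a decoy. Then a point of $F\cup G$ has eccentricity at most $\tau$ iff it is a facility within distance $\tau$ of every client.
\end{observation}
\begin{proof}
Every client is too far from the decoy, and every facility is close enough to all facilities.
\end{proof}

\subsection{Subquadratic Lower Bounds for $d=O(\log N)$ in $\ell_p$, Ulam and Edit Metrics}\label{sec:quadratic}

A \emph{gadget} consists of a threshold $\tau$ and two maps $f,g$ from the subsets of $[m]$ to the metric space, computable in time polynomial in $m$, such that for all $S,S',T\subseteq[m]$,
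\[
\Delta(f(S),f(S'))\le\tau,\qquad\text{and}\qquad \Delta(f(S),g(T))\le\tau\iff S\cap T\ne\emptyset .
\]

\begin{lemma}\label{lem:gadget}
Theorem~\ref{thm:main} holds for each of its metrics that has gadgets of dimension $O(m)$ for all $m\ge1$.
\end{lemma}
\begin{proof}
Given $\cA$ and $\cB$, take $F=f(\cA\cup\{\emptyset\})$ and $G=g(\cB)$. Then $f(\emptyset)$ is a decoy. By Observation~\ref{obs:decoy}, a 1-center of $F\cup G$ has eccentricity at most $\tau$ iff some $S\in\cA$ meets every $T\in\cB$. Building the instance and computing this one eccentricity take time $n\cdot\mathrm{poly}(m)$.

The point $g(T)$ determines $T$, as one sees by taking $S$ to be a singleton. So the number $N$ of points satisfies $n\le N\le2n+1$. For $m=\lceil c_0\log n\rceil$ the dimension is at most $c\log N$, where $c=O(c_0+1)$. Any larger dimension is reached by appending a common suffix of zeros, or of new symbols for permutations. This changes no distance, and the suffix need not be written out. Hence an $O(N^{2-\eps})$-time algorithm with $\eps<1$ would solve Hitting Set in time $O(n^{2-\eps})$.
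\end{proof}

It remains to exhibit three gadgets.

\begin{theorem}[$\ell_p$-metrics]\label{thm:lp}
Theorem~\ref{thm:main} holds in the $\ell_p$-metric for every $p\in\mathbb{R}_{\ge1}\cup\{0\}$.
\end{theorem}
\begin{proof}
On binary vectors the $\ell_p$ distance is an increasing function of $\ham$, so it suffices to treat $\ham$. Put
\[
f(S)=s\;\bar s\;0^m\;0,\qquad g(T)=t\;0^m\;\bar t\;1,\qquad \tau=2m .
\]
Clearly $\ham(f(S),f(S'))\le 2m$. The three coordinates of element $i$ read $100$ or $010$ in $f(S)$, and $100$ or $001$ in $g(T)$. They contribute $0$ to the distance if $i\in S\cap T$, and $2$ otherwise. Thus $\ham(f(S),g(T))=2m+1-2|S\cap T|$.
\end{proof}

\begin{corollary}[Ulam metric]\label{cor:ulam}
Theorem~\ref{thm:main} holds in the Ulam metric.
\end{corollary}
\begin{proof}
For $a\in\{0,1\}^r$, obtain $\pi(a)$ from $1,2,\dots,3r$ by reversing the $j$th triple whenever $a_j=1$.\footnote{Reversing pairs, as in~\cite{ABCKS}, works when only insertions and deletions are allowed. With substitutions, neighboring pairs interact: $\ed(1234,2143)=3$.} Let $h=\ham(a,b)$. Then $\pi(a)$ and $\pi(b)$ differ in $2h$ positions. A common subsequence keeps at most one symbol from each of the $h$ triples on which they disagree, so $3r-\lcs\ge2h$. By (E3), both $\ed$ and $3r-\lcs$ equal $2h$. Hence $\pi$ turns the Hamming gadget into an Ulam gadget with threshold $4m$.
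\end{proof}

For the edit metric, define
\[
x_S=1s_1\;1s_2\cdots1s_m\;1,\qquad\qquad y_T=t_1110\;\,t_2110\cdots t_m110 .
\]

\begin{lemma}\label{lem:subseq}
The string $x_S$ is a subsequence of $y_T$ iff $S\cap T\neq\emptyset$.
\end{lemma}
\begin{proof}
Embed $x_S$ greedily, placing each letter as far left as possible. Suppose the search for the block $1s_i$ starts at the block $t_i110$. If $s_i=0$, it uses up that block. If $s_i=1$ and $t_i=0$, it leaves only the final $0$, which is useless because the next letter of $x_S$ is $1$. So if $S\cap T=\emptyset$, the strings advance block by block and the last letter of $x_S$ finds no place.

Otherwise, at the first $i\in S\cap T$, the block $11$ is found in $1110$ with $10$ to spare. What remains of the two strings is
\[
(1s_{i+1})\cdots(1s_m)\,1\qquad\text{and}\qquad(10\,t_{i+1}1)\cdots(10\,t_m1)\,10 ,
\]
and each $1s_j$ is a subsequence of $10\,t_j1$.
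\end{proof}

The next lemma makes the lengths equal.

\begin{lemma}\label{lem:pad}
Let $x,y$ be binary strings with $|y|=q$ and $|x|=q-k$, where $k\ge0$, and let $L=2q$. The strings
\[
\hat x=x\,0^L1^L0^k\qquad\text{and}\qquad\hat y=y\,0^L1^L
\]
both have length $5q$, and $\ed(\hat x,\hat y)=\ed(x,y)+k$.
\end{lemma}
\begin{proof}
Clearly $\ed(\hat x,\hat y)\le\ed(x,y)+k\le2q$. For the lower bound, cut an optimal alignment just after $x0^L$. Say the cut falls in $\hat y$ at distance $i$ from the end of $y0^L$, on either side. The two rows have the same length difference in both halves, so by (E1) this difference is at most $q$. Hence $i\le q+k\le L$.

By the triangle inequality and (E2), the left half costs at least $\ed(x0^L,y0^L)-i=\ed(x,y)-i$. It remains to show that the right half costs at least $k+i$. It aligns $1^L0^k$ with either $1^{L-i}$ or $0^i1^L$. In the first case the lengths differ by $k+i$. In the second case, if some $1$ is matched, then the $i$ zeros before that column and the $k$ zeros after it cost one each. If no $1$ is matched, then the $2L\ge k+i$ ones cost one each.
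\end{proof}

\begin{corollary}[Edit metric]\label{cor:edit}
Theorem~\ref{thm:main} holds in the edit metric on binary strings.
\end{corollary}
\begin{proof}
Take $f(S)=\hat x_S$ and $g(T)=\hat y_T$, of length $20m$. Here $k=4m-(2m+1)=2m-1$, and we set $\tau=2k$. Two strings $f(S),f(S')$ differ in at most $m\le\tau$ positions. By Lemma~\ref{lem:pad}, (E1) and Lemma~\ref{lem:subseq},
\[
\ed(f(S),g(T))\le 2k\iff\ed(x_S,y_T)\le k\iff S\cap T\ne\emptyset.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Subquartic Lower Bound for $d=N$ in the Edit Metric}\label{sec:quartic}

We first encode the existence of a disjoint pair in a single edit distance. For $S,T\subseteq[m]$, define the blocks
\[
u(S)=1\prod_{i=1}^m\bigl(10^{1+s_i}\;10\bigr),\qquad
v(T)=1\prod_{i=1}^m\bigl(10^{2-t_i}\;100\bigr)\cdot00 ,
\]
where products denote concatenation. Each block has $2m+1$ ones. Also $|u(S)|\le5m+1$ and $|v(T)|\le6m+3$. Let $M=2n(5m+1)$. Given lists $S_1,\dots,S_n$ and $T_1,\dots,T_n$, put
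\begin{align*}
x&=u(S_1)\cdots u(S_n)\;u(S_1)\cdots u(S_n)\;0\cdots0 &&\text{padded to length }M,\\
y&=0^M\;v(T_1)\cdots v(T_n)\;0\cdots0&&\text{padded to length }3M .
\end{align*}
At least $M$ zeros follow $v(T_n)$. The numbers of zeros in $x$ and $y$ are $z_x=6nm$ and $z_y=3M-n(2m+1)$, whatever the lists are. Let $\theta=z_y-z_x+n-1$.

\begin{lemma}\label{lem:ov}
We have $\ed(x,y)\le\theta$ iff $S_a\cap T_b=\emptyset$ for some $a,b\in[n]$.
\end{lemma}
\begin{proof}
Define the \emph{excess} of a column to be its cost, plus $1$ if its top entry is $0$, minus $1$ if its bottom entry is $0$. With ``$-$'' denoting a gap, the values are
\[
\begin{array}{l|cccc|cc|cc}
\text{top}&0&1&-&1&-&1&0&0\\
\text{bottom}&0&1&0&0&1&-&-&1\\\hline
\text{excess}&0&0&0&0&1&1&2&2
\end{array}
\]
The cost of an alignment of $x$ with $y$ is $z_y-z_x$ plus its total excess. So we must show that total excess below $n$ is possible iff there is a disjoint pair. Say that $w$ \emph{fits into} $w'$ if $w$ can be aligned above $w'$ with no excess. By the table, this means that $w$ arises from $w'$ by deleting zeros and turning zeros into ones.

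\emph{Completeness.} If $S\cap T=\emptyset$, then $1+s_i\le2-t_i$ for all $i$, so $u(S)$ fits into $v(T)$. For arbitrary $S$ and $T$, excess $1$ suffices. Indeed, put a gap above the first letter of $v(T)$ and fit the rest piece by piece:
\[
\begin{array}{c|c|c|c|c|c|c|c|c}
-&1&10^{1+s_1}&10&10^{1+s_2}&\cdots&10&10^{1+s_m}&10\\
1&10^{2-t_1}&100&10^{2-t_2}&100&\cdots&10^{2-t_m}&100&00
\end{array}
\]
Now let $S_a\cap T_b=\emptyset$. Choose $n$ consecutive blocks of $x$ of which the $b$th is $u(S_a)$, and align them with $v(T_1),\dots,v(T_n)$. This has excess at most $n-1$. The parts of $x$ on either side have length at most $M$, so they fit into the two runs of padding zeros in $y$.

\emph{Soundness.} Suppose an alignment has excess below $n$. Then for some $b$, the columns from the first to the last letter of $v(T_b)$ have no excess. In these columns every $1$ of $v(T_b)$ is matched and the bottom row has no gaps. Hence ones of $v(T_b)$ at distance $j$ are matched to ones of $x$ at distance at most $j$.

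In particular, the leading $11$ of $v(T_b)$ is matched to adjacent ones of $x$. These occur only at the start of a block, say $u(S_a)$. Successive ones of $v(T_b)$ are at distance at most $3$. In $u(S_a)$, every $1$ after the first is followed by a $0$, so jumping over a $1$ takes distance at least $4$. By induction, the $r$th one of $v(T_b)$ is matched to the $r$th one of $u(S_a)$ for all $r\le2m+1$. Let $s,t$ be the characteristic vectors of $S_a,T_b$. Comparing the runs of zeros after the $2i$th ones gives $1+s_i\le2-t_i$ for every $i$. Thus $S_a\cap T_b=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quartic}]
We may assume $n\ge3$. For $A\in\cA$, let $x_A$ be the string $x$ built from the list $(A\cap C)_{C\in\cC}$. For $B\in\cB$, let $y_B$ be the string $y$ built from $(B\cap D)_{D\in\cD}$. Apply Lemma~\ref{lem:pad} with $q=3M$ and $k=2M$. The facilities are the strings $\hat x_A$ and the clients are the strings $\hat y_B$, all of length $N=15M$. Set $\tau=\theta+2M$. By Lemmas~\ref{lem:pad} and~\ref{lem:ov},
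\[
\ed(\hat x_A,\hat y_B)\le\tau\iff\exists C\in\cC\ \exists D\in\cD:\ A\cap B\cap C\cap D=\emptyset .
\]

Let $w\in\{0,1\}^M$ have exactly two zeros. An edit changes the number of zeros by at most one, so $\ed(w,y_B)\ge z_y-2>\theta$ for every $B$. Hence $\hat w$ is a decoy. There are $\binom M2\ge N$ such strings, and we add them to the facilities until the instance has exactly $N$ points. At least one is added, since $2n<N$. Any two facilities differ only in their first $M\le\tau$ letters.

By Observation~\ref{obs:decoy}, a 1-center has eccentricity at most $\tau$ iff the \QOV{} instance is positive. Building the strings and computing that eccentricity take time $O(N^3)$. Since $N=O(nm)$, the first claim follows.

For the second claim we use the split-and-list reduction of Williams~\cite{W05}. Take a bounded-width CNF formula with four blocks of $\nu/4$ variables, and let the universe be its $m=\mathrm{poly}(\nu)$ clauses. For each of the $n=2^{\nu/4}$ assignments to a block, list the set of clauses that it does not satisfy. Four such assignments together satisfy the formula iff their sets have empty intersection. The quantified formula can therefore be evaluated in time $2^{(1-\eps/4)\nu}\,\mathrm{poly}(\nu)$ for every clause width, contrary to Quantified SETH.
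\end{proof}

\end{document}
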